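\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Ub}{\bar{\mathbf{U}}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\Bbbk}
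\newcommand{\KK}{\mathbb{K}}
\newcommand{\indx}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\act}{\triangleright}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Shifted Kolb--Letzter theory]{Shifted quantum affine symmetric pairs: smash products and Kolb--Letzter theory for all Satake diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an anti-dominantly shifted quantum affine algebra, attached to any simple Lie algebra, is the smash product of the ordinary quantum loop algebra with the quantized coordinate ring of an affine Schubert cell. It follows that every coideal subalgebra of the quantum loop algebra extends canonically to a graded coideal subalgebra of the family of shifted algebras. This gives a shifted Kolb--Letzter theory for every Satake diagram of untwisted affine type, with explicit generators, an Iwasawa decomposition and a finite presentation, and answers a question of Li and Prze\'zdziecki. In split type $\mathsf{ADE}$ we identify these coideal subalgebras with the algebras defined by a shifted loop presentation, and we embed the latter into shifted quantum affine algebras for arbitrary shifts.
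\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Shifted Yangians \cite{BK,KWWY} and shifted quantum affine algebras \cite{FT} arise from Drinfeld's loop presentation by changing the order of the Cartan currents at infinity. They map to quantized Coulomb branches, and their representation theory contains the prefundamental modules behind Baxter's $Q$-operators \cite{He}. A single shifted algebra $\U_\mu$ is not a Hopf algebra. Instead, one looks for maps
\[
\Delta_{\mu,\nu}\colon \U_{\mu+\nu}\to \U_\mu\otimes \U_\nu
\]
connecting different members of the family. Such maps were constructed for Yangians in \cite{FKPRW} and for quantum affine algebras of type $\mathsf A$ in \cite{FT}. In both cases the method was to verify the relations of a finite presentation.

The theory of quantum symmetric pairs, due to Letzter \cite{Le} in finite type and to Kolb \cite{Ko} in Kac--Moody type, attaches a coideal subalgebra of a quantum group to each Satake diagram. For split diagrams of affine type $\mathsf{ADE}$, Lu and Wang \cite{LW} found a loop presentation of this subalgebra. Shifted versions of such presentations were introduced in \cite{LPgklo,LWW}. The resulting algebras $\Ui_\mu$ are defined with no reference to $\U_\mu$, so it is not evident that they form one half of a pair.

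Li and Prze\'zdziecki \cite{LP} showed that they do in split type $\mathsf A$, for anti-dominant $\mu$. They established a finite presentation of $\Ui_\mu$, wrote down an embedding into $\U_\mu$ on the generators, and checked that the images form a graded coideal. They then asked whether the Kolb--Letzter theory as a whole has a shifted counterpart. Their method does not indicate what such a theory should be. It needs a loop presentation to begin with, and its formulae already carry complicated correction terms in type $\mathsf A$. A different coideal structure, for Drinfeld's topological coproduct, is studied in \cite{LuPan,ALPV}. It also starts from a loop presentation, and it takes values in a completion.

\subsection{Main results}

Let $\g$ be any simple Lie algebra, and let $\U=\U_0$ be its quantum loop algebra. For anti-dominant $\mu$ there are shift homomorphisms $\sigma_p\colon\U\to\U_\mu$, depending on a tuple of polynomials $p$. Each of them makes the Hopf algebra $\U$ act on $\U_\mu$ by the adjoint action. Our first result describes $\U_\mu$ completely in terms of this action.

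\begin{maintheorem}\label{main A}
Let $\mu$ be anti-dominant. The algebra $\U_\mu$ contains a copy $\A_\mu$ of the quantum Schubert cell algebra of the translation by $-\mu$. It is stable under the adjoint action of $\U$, and
\[
\U_\mu\cong \A_\mu\,\#\,\U .
\]
\end{maintheorem}

This is Theorem \ref{thm: smash}. The algebra $\A_\mu$ is a $q$-deformed polynomial ring in finitely many variables. We need the maps $\Delta_{\mu,\nu}$ in all types, and they can be read off from Theorem \ref{main A} (Theorem \ref{thm: coproduct}). The decomposition also tells us how to shift a coideal subalgebra.

\begin{maintheorem}\label{main B}
For every left coideal subalgebra $\B\subset\U$, the subalgebra $\B_\mu=\A_\mu\,\#\,\B$ of $\U_\mu$ is independent of $p$, and
\[
\Delta_{\mu,\nu}(\B_{\mu+\nu})\subset \U_\mu\otimes\B_\nu
\]
for all anti-dominant $\mu,\nu$. It is the largest family with this property that extends $\B$.

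If $\B$ is the quantum symmetric pair subalgebra of an arbitrary Satake diagram of untwisted affine type, then $\B_\mu$ is generated by $\A_\mu$ together with Kolb's generators, in which each $F_i=x^-_{i,0}$ is replaced by $x^-_{i,\mu_i}$. The algebra $\B_\mu$ is finitely presented and is a factor in an Iwasawa decomposition.
\end{maintheorem}

See Theorem \ref{thm: coideal} and Corollary \ref{cor: Kolb} for the precise statements. Black nodes, diagram involutions and the position of the affine node are all unrestricted. Finally, we show that this construction produces the algebras $\Ui_\mu$.

\begin{maintheorem}\label{main C}
Let $\g$ be of type $\mathsf{ADE}$. For every coweight $\mu$, the split algebra $\Ui_\mu$ embeds into $\U_\mu$. If $\mu$ is anti-dominant, the image is $\B_\mu$, where $\B$ is the split quantum symmetric pair subalgebra. In particular, $\Ui_\mu\cong\A_\mu\,\#\,\Ui_0$, and these algebras form a graded coideal.
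\end{maintheorem}

This is Theorem \ref{thm: loop}. We also prove that the imaginary currents are group-like up to triangular terms (Corollary \ref{cor: qchar}). This is the property needed to extend boundary $q$-characters to the shifted setting, as anticipated in \cite{LP}.

\subsection{Techniques}

The shift homomorphisms have two degenerations, one adapted to each of the two Borel subalgebras of $\U$. We define $\A_\mu$ as the intersection of two subalgebras of the negative half, one for each degeneration. To prove stability, we compute the action of a Chevalley generator twice, once through each degeneration, and compare the answers in the triangular decomposition. The argument is the same in all types and uses no finite presentation of $\U_\mu$.

Several ingredients have precedents. Compatibility with shift homomorphisms as a way to characterize coproducts comes from \cite{FKPRW,FT}. Where a suitable coaction is already known, the existence of some smash product decomposition follows from the theory of cleft extensions \cite{DT}. We go in the opposite direction, and we identify the coinvariants. Intersections of the loop halves with Borel subalgebras are used to study shifted algebras in \cite{HN}. Actions of a Borel subalgebra on quantum Schubert cells appear, in special cases, in the work of Jang, Kwon and Park \cite{JKP} on prefundamental modules.

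For Theorem \ref{main C}, we characterize each loop generator as the only element of $\B_\mu$ with a given leading term. This replaces the explicit correction terms of \cite{LP}. The unshifted leading terms were found in classical types in \cite{Pr,LPcomp}. We derive them uniformly from the intertwining property of Wang and Zhang \cite{WZ,Zh}. The idea of specializing the parameters of a shift homomorphism, and the associated graded argument for injectivity, are taken from \cite{LP}.

\subsection{Perspectives}

We compare $\B_\mu$ with a loop presentation only in split simply-laced type. We expect a similar comparison with the quasi-split algebras of \cite{LWW}, but do not prove it. For Satake diagrams with black nodes, $\B_\mu$ is a natural candidate for the definition of a shifted $\imath$quantum group, and it would be interesting to find its GKLO representations. The reflection equation presentation proposed in \cite{LP} is not treated here.

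\section{Shifted quantum affine algebras}

We work over $\kk=\mathbb C(q)$. For subspaces of an algebra, $X=Y\otimes Z$ means that multiplication $Y\otimes Z\to X$ is bijective. We use Sweedler's notation and write $[x,y]_a=xy-ayx$.

\subsection{Series definition}

Let $\g$ have Cartan matrix $(a_{ij})_{i,j\in\indx}$, symmetrizers $d_i$, root lattice $Q$, simple roots $\alpha_i$ and highest root $\theta$. Put $q_i=q^{d_i}$ and $b_{ij}=d_ia_{ij}$. For a coweight $\mu$, let $\mu_i=\langle\mu,\alpha_i\rangle$. We write $\Lambda_-$ for the set of coweights with all $\mu_i\le0$. Our conventions are those of \cite[\S5]{LP}. Set
\[
x_i^\pm(z)=\sum_{r\in\Z}x^\pm_{i,r}z^r,\qquad
\phi_i^+(z)=\sum_{r\ge0}\phi^+_{i,r}z^r,\qquad
\phi_i^-(z)=\sum_{r\le\mu_i}\phi^-_{i,r}z^r .
\]

\begin{defi}[\cite{FT}]
The algebra $\U_\mu$ is generated by the coefficients of these series and the inverses of $K_{i,+}=\phi^+_{i,0}$ and $K_{i,-}=\phi^-_{i,\mu_i}$. The relations say that the $\phi^\pm_{i,r}$ commute with each other, that
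\begin{align*}
(w-q^{\pm b_{ij}}z)\,\phi_i^\eps(z)x_j^\pm(w)&=(q^{\pm b_{ij}}w-z)\,x_j^\pm(w)\phi_i^\eps(z)\qquad(\eps=\pm),\\
(w-q^{\pm b_{ij}}z)\,x_i^\pm(z)x_j^\pm(w)&=(q^{\pm b_{ij}}w-z)\,x_j^\pm(w)x_i^\pm(z),\\
[x^+_{i,r},x^-_{j,s}]&=\delta_{ij}(q_i-q_i^{-1})^{-1}(\phi^+_{i,r+s}-\phi^-_{i,r+s}),
\end{align*}
and that the $x^+_{i,r}$ and the $x^-_{i,r}$ satisfy the usual Drinfeld--Serre relations.
\end{defi}

Let $\N$ be generated by the $x^-_{i,r}$ and $\PP$ by the $x^+_{i,r}$. Let $\U^0_\mu$ be generated by the $\phi^\pm_{i,r}$ and $K_{i,\pm}^{-1}$. By \cite[Proposition 5.1]{FT},
\begin{equation}\label{eq: tri}
\U_\mu=\N\otimes\U^0_\mu\otimes\PP .
\end{equation}
Here $\N$ and $\PP$ are presented by the relations involving only their own generators, so they do not depend on $\mu$. The algebra $\U_\mu^0$ is the polynomial ring $\kk[\phi^+,\phi^-]$ with the $K_{i,\pm}$ inverted. As usual, elements $h_{i,\pm m}$ ($m>0$) are defined by the logarithm of $\phi_i^\pm(z)$, and $[h_{i,m},x^-_{j,r}]=-\frac1m[ma_{ij}]_{q_i}x^-_{j,r+m}$ for $m\neq0$. For $\beta=\sum m_i\alpha_i$ we put $K_{\beta,\pm}=\prod K_{i,\pm}^{m_i}$. The elements $K_{i,+}K_{i,-}$ are central, and $\Ub_\mu$ denotes the quotient in which they equal $1$.

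We use three gradings.
\begin{itemize}
\item The \emph{weight} of $x^\pm_{i,r}$ is $\pm\alpha_i$, and its \emph{height} is $\pm1$. Elements of $\U^0_\mu$ have weight zero.
\item The \emph{loop degree} of $x^\pm_{i,r}$ and $\phi^\pm_{i,r}$ is $r$.
\item An auxiliary $Q$-grading is given by $\deg x^+_{i,r}=\deg\phi^\pm_{i,r}=\alpha_i$ and $\deg x^-_{i,r}=0$.
\end{itemize}

The subspace $\U'_\mu=\N\,\kk[\phi^+,\phi^-]\,\PP$ of elements without denominators is a subalgebra. Its part with $\deg=0$ is $\N$. Let $\m\subset\kk[\phi^+,\phi^-]$ and $\m_\pm\subset\kk[\phi^\pm]$ consist of the polynomials with no constant term. Then $\N\m\PP$ is an ideal of $\U'_\mu$ containing every $[x^+_{i,r},x^-_{j,s}]$. Hence
\begin{equation}\label{eq: PN}
[\PP,\N]\subset\N\,\m\,\PP .
\end{equation}
We omit the subscript $\mu$ when $\mu=0$.

\subsection{Shift homomorphisms}\label{ss: shift}

Let $\mu\in\Lambda_-$ and $n_i=-\mu_i$. Consider tuples $p=(p_i)_{i\in\indx}$ of polynomials $p_i(z)=\sum_{k=0}^{n_i}p_{i,k}z^k$. We call $p$ \emph{admissible} if $p_{i,0}p_{i,n_i}\ne0$ for all $i$. In that case the relations show that, for any $\lambda$, there is a homomorphism
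\[
\sigma_p\colon\U_\lambda\to\U_{\lambda+\mu},\qquad
x_i^-(z)\mapsto p_i(z)x_i^-(z),\quad \phi_i^\pm(z)\mapsto p_i(z)\phi_i^\pm(z),\quad x_i^+(z)\mapsto x_i^+(z).
\]
It is the identity on $\PP$, and it maps $\U^0_\lambda$ bijectively onto $\U^0_{\lambda+\mu}$.

For $u\in\U'_\lambda$, the element $\sigma_p(u)$ is a polynomial function of the $p_{i,k}$. So $\sigma_p$ is defined on $\U'_\lambda$ for all $p$, and it is still a homomorphism. Its restriction to $\N$ is injective whenever all $p_i\ne0$, as one sees from the component of highest loop degree. In particular, $\sigma_p$ is injective for admissible $p$.

The two degenerations mentioned in the introduction are
\[
\pi_+=\sigma_{(1)_{i}},\qquad \pi_-=\sigma_{(z^{n_i})_{i}}\ \colon\ \U'\to\U_\mu .
\]
On $\N$, the map $\pi_+$ is the identity and $\pi_-$ is the automorphism $x^-_{i,r}\mapsto x^-_{i,r+\mu_i}$. Both send $\m_+$ to $\m_+$ and $\m_-$ to $\m_-$. Moreover, $\pi_\eps(K_{i,\eps})=K_{i,\eps}$.

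There are also homomorphisms $\sigma^+_p$, which multiply $x_i^+(z)$ and $\phi_i^\pm(z)$ by $p_i(z)$ and fix $x_i^-(z)$. The two families are interchanged, up to a change of $p$, by the $\mathbb C$-linear anti-automorphisms $\Omega$ of the algebras $\U_\mu$ given by
\[
q\mapsto q^{-1},\qquad x^+_{i,r}\mapsto x^-_{i,-r},\qquad x^-_{i,r}\mapsto x^+_{i,\mu_i-r},\qquad \phi^\pm_{i,r}\mapsto\phi^\mp_{i,\mu_i-r}.
\]

\subsection{The unshifted algebra}\label{ss: facts}

Let $\hat\indx=\indx\sqcup\{0\}$. We recall four standard facts about $\U$.

\smallskip\noindent\textbf{(U1)} \cite{Be1,Da2}. Put $E_i=x^+_{i,0}$ and $F_i=x^-_{i,0}$ for $i\in\indx$. There are $e_0\in\PP$ of weight $\theta$ and $f_0\in\N$ of weight $-\theta$ such that, with
\[
E_0=f_0K_{\theta,+}^{-1},\qquad F_0=e_0K_{\theta,-}^{-1},\qquad K_{0,\pm}=K_{\theta,\pm}^{-1},
\]
the elements $E_j,F_j,K_{j,\pm}$ $(j\in\hat\indx)$ are Chevalley generators. They identify $\U$ with the level zero quotient of the affine Drinfeld double. In particular, $[E_j,F_k]=\delta_{jk}(K_{j,+}-K_{j,-})/(q_j-q_j^{-1})$. The algebra $\U$ is a Hopf algebra, with the $K_{j,\pm}$ group-like and
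\[
\Delta(E_j)=E_j\otimes K_{j,+}+1\otimes E_j,\qquad \Delta(F_j)=F_j\otimes1+K_{j,-}\otimes F_j .
\]
The Borel subalgebras $\I_+=\langle E_j,K_{j,+}^{\pm1}\rangle$ and $\I_-=\langle F_j,K_{j,-}^{\pm1}\rangle$ satisfy $\U=\I_-\otimes\I_+$. The map $\Omega$ exchanges $E_j$ and $F_j$ and reverses the coproduct.

\smallskip\noindent\textbf{(U2)} \cite{Be2,Da1}, see also \cite[\S2]{HJ}. Put $\N_\pm=\N\cap\I_\pm$ and $\PP_\pm=\PP\cap\I_\pm$. Let $\U^0_\pm$ be $\kk[\phi^\pm]$ with the $K_{i,\pm}$ inverted. Then
\[
\I_\pm=\N_\pm\otimes\U^0_\pm\otimes\PP_\pm .
\]
The element $x^-_{i,r}$ lies in $\N_+$ if $r>0$, and in $\N_-$ if $r\le0$.

\smallskip\noindent\textbf{(U3)} \cite{Be1}. Let $T_w$ be Lusztig's automorphisms, built from $T_j=T''_{j,1}$ and the diagram automorphisms. They commute with $\Omega$. For a fundamental coweight $\omega_i$, the automorphism $T_{\omega_i}$ fixes $\U^0$ and the $x^\pm_{j,r}$ with $j\ne i$. It sends $x^\mp_{i,r}$ to $o(i)x^\mp_{i,r\pm1}$, where $o(i)$ is the sign chosen in Beck's isomorphism.

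\smallskip\noindent\textbf{(U4)} \cite[\S38.1, \S40.2]{Lus}, \cite{Ki,Ta}. For $T=T_w^{\pm1}$ and $\eps=\pm$,
\[
\I_\eps=(\I_\eps\cap T\I_{-\eps})\otimes(\I_\eps\cap T\I_\eps)=(\I_\eps\cap T\I_\eps)\otimes(\I_\eps\cap T\I_{-\eps}).
\]
The algebra $\I_\eps\cap T_w^{-1}\I_{-\eps}$ is the \emph{quantum Schubert cell algebra} of $w$. It has a PBW basis in the root vectors for the roots $\eps\gamma$ with $\gamma>0>w\gamma$, and it is finitely presented \cite{DKP}.

\smallskip
These facts are usually stated for $\Ub$. They lift to $\U$ because $u\mapsto\bar u\otimes e^{\deg u}$ embeds both $\U$ and the level zero double into $\Ub\otimes\kk[Q]$, and all root vectors are homogeneous.

Let $\V_\pm$ be the part of $\I_\pm$ with $\deg=0$. Thus $\V_+=\langle E_jK_{j,+}^{-1}\rangle$ and $\V_-=\langle F_j\rangle$. By (U2), $\V_\pm$ contains $\N_\pm$ and the $h_{i,\pm m}$ with $m>0$.

\section{Smash product decomposition}

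\subsection{Statement}

Fix $\mu\in\Lambda_-$ and define the subalgebra
\[
\A_\mu=\pi_+(\N_-)\cap\pi_-(\N_+)\ \subset\ \N .
\]
By (U2), it contains $x^-_{i,r}$ for $\mu_i<r\le0$. For admissible $p$, the adjoint action
\[
u\act_p y=\sigma_p(u_{(1)})\,y\,\sigma_p(Su_{(2)})
\]
makes $\U_\mu$ a $\U$-module algebra, and
\begin{equation}\label{eq: cross}
\sigma_p(u)\,y=(u_{(1)}\act_p y)\,\sigma_p(u_{(2)}).
\end{equation}

\begin{thm}\label{thm: smash}
The algebra $\A_\mu$ is the quantum Schubert cell algebra of the translation by $-\mu$. For every admissible $p$, it is stable under $\act_p$, and $\U_\mu=\A_\mu\otimes\sigma_p(\U)$. Hence $a\otimes u\mapsto a\,\sigma_p(u)$ is an algebra isomorphism $\A_\mu\,\#\,\U\to\U_\mu$.
\end{thm}

The proof occupies \S\ref{ss: prelim}--\S\ref{ss: stable}. By (U4), the PBW generators of $\A_\mu$ have weight $-\alpha$ and loop degree $r$, where $\alpha$ is a positive root of $\g$ and $\langle\mu,\alpha\rangle<r\le0$. For $\g=\mathfrak{sl}_2$ and $\mu=-1$, for example, $\A_\mu=\kk[x_0^-]$.

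\subsection{Preliminaries}\label{ss: prelim}

We will treat all Chevalley generators at once. Throughout this section, $e$ denotes one of $E_i$ $(i\in\indx)$ or $e_0$, and $f$ denotes one of $F_i$ $(i\in\indx)$ or $f_0$. So $e\in\PP$ and $f\in\N$. Each of these elements lies in one Borel subalgebra $\I_\eps$, and we call $\eps$ its \emph{sign}. If its weight is $\pm\beta$, with $\beta$ a positive root, we abbreviate $K=K_{\beta,\eps}$. Then
\begin{equation}\label{eq: ef}
\begin{aligned}
\Delta(e)&=e\otimes K+1\otimes e,&\qquad e\act y&=[e,y]K^{-1},\\
\Delta(f)&=f\otimes1+K\otimes f,& f\act y&=fy-KyK^{-1}f,
\end{aligned}
\end{equation}
where $\act$ is the adjoint action of $\U$ on itself.

\begin{lem}\label{lem: unshifted ad}
Let $e$ and $f$ have sign $\eps$. The following hold in $\U$.
\begin{enumerate}
\item If $y\in\V_{-\eps}$ and $f\act y\in\N$, then $f\act y\in\N_{-\eps}$.
\item If $y\in\N_{-\eps}$, then $[e,y]\in\N_{-\eps}K+\N\,\kk[\phi^{-\eps}]\,\PP$.
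\end{enumerate}
\end{lem}

\begin{proof}
Put $L_j=K_{j,-}K_{j,+}^{-1}$. Both $E_j\act F_k$ and $F_j\act(E_kK_{k,+}^{-1})$ are scalar multiples of $\delta_{jk}(1-L_j)$. Since $E_j$ and $F_j$ act by twisted derivations,
\[
E_j\act\V_-\subset\V_-+\V_-L_j,\qquad F_j\act\V_+\subset\V_++\V_+L_j .
\]
For $y\in\V_{-\eps}$, these inclusions give
\[
f\act y\in\I_{-\eps}+\I_{-\eps}K,\qquad [e,y]=aK+b\quad\text{with }a\in\V_{-\eps},\ b\in\I_{-\eps}.
\]
By (U2) and \eqref{eq: tri}, $\I_{-\eps}+\I_{-\eps}K$ meets $\N$ in $\N_{-\eps}$. This proves (1).

In (2) we have $[e,y]\in\U'$. In the decomposition \eqref{eq: tri}, the elements $aK$ and $b$ involve disjoint sets of Laurent monomials in the $\phi^\pm_{i,r}$. So neither has denominators. Thus $b\in\N\,\kk[\phi^{-\eps}]\,\PP$ and $a\in\U'$. As $\deg a=0$, we get $a\in\N\cap\I_{-\eps}=\N_{-\eps}$.
\end{proof}

\begin{lem}\label{lem: shifts}
Let $p$ be arbitrary and $\eps=\pm$.
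\begin{enumerate}
\item We have $\sigma_p(\N_{-\eps})\subset\pi_\eps(\N_{-\eps})$.
\item If $f$ has sign $\eps$ and $\sigma_p(K)=cK$, then $\sigma_p(f)-c\,\pi_\eps(f)\in\A_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Both conditions are Zariski closed in $p$, so we may assume that $p$ is admissible. For $m\ne0$, let $D_{i,m}$ be the derivation of $\N$ with $x^-_{j,r}\mapsto\delta_{ij}x^-_{j,r+m}$. The quantum Cartan matrix is invertible, so $D_{i,m}=[h,-]$ for a linear combination $h$ of the $h_{k,m}$. Suppose that $m$ has sign $-\eps$. Then $h\in\V_{-\eps}$, so $D_{i,m}$ preserves $\N_{-\eps}$. Moreover, $D_{i,m}(f)=-f\act h$ lies in $\N_{-\eps}$, by Lemma \ref{lem: unshifted ad}(1).

Expand $\log p_i(z)$ at $z=0$ if $\eps=+$, and at $z=\infty$ if $\eps=-$. This gives constants $c_{i,m}$ such that
\begin{equation}\label{eq: exp}
\sigma_p(y)=c_\beta\,\pi_\eps\exp\Big(\sum_{i\in\indx,\,m>0}c_{i,m}D_{i,-\eps m}\Big)(y)
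\end{equation}
for $y\in\N$ of weight $-\beta$, where $\sigma_p(K_{\beta,\eps})=c_\beta K_{\beta,\eps}$. Indeed, the right-hand side has finitely many terms in each loop degree, and the two sides are multiplicative and agree on the generators.

Part (1) follows from \eqref{eq: exp}. So does the inclusion $\sigma_p(f)-c\,\pi_\eps(f)\in\pi_\eps(\N_{-\eps})$. By (1) for the opposite sign, both $\sigma_p(f)$ and $\pi_\eps(f)$ lie in $\pi_{-\eps}(\N_\eps)$. This proves (2).
\end{proof}

\subsection{Proof I: factorization}

\begin{lem}\label{lem: factor}
Let $T=T_{-\mu}^{-1}=\prod_iT_{\omega_i}^{\mu_i}$. Then $\A_\mu=\I_-\cap T\I_+$, and $\N=\A_\mu\otimes\sigma_p(\N)$ for every admissible $p$.
\end{lem}

\begin{proof}
By (U3), $T$ agrees with $\pi_-$ on $\N$, up to a sign on each weight space. Lemma \ref{lem: shifts}(1), applied to $\pi_\pm$, gives $T\N_-\subset\N_-$ and $\N_+\subset T\N_+$. Applying $\Omega$, we get $T\PP_+\subset\PP_+$ and $\PP_-\subset T\PP_-$. Since $\I_+\cap\I_-=\kk$, it follows from (U2) that
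\begin{gather*}
\I_-\cap T\I_+=\A_\mu,\\
\I_-\cap T\I_-=T\N_-\otimes\U^0_-\otimes\PP_-,\qquad \I_+\cap T\I_+=\N_+\otimes\U_+^0\otimes T\PP_+ .
\end{gather*}
Now apply (U4) to $\I_-$ and to $T\I_+$. We obtain
\begin{equation}\label{eq: fact1}
\pi_{-\eps}(\N_\eps)=\A_\mu\otimes\pi_\eps(\N_\eps)\qquad(\eps=\pm).
\end{equation}
By (U4) in the other order, $\N_+\otimes\A_\mu\to\pi_-(\N_+)$ is injective. The pieces of $\pi_-(\N_+)$ of fixed weight and loop degree are finite-dimensional, so comparison with \eqref{eq: fact1} gives
\begin{equation}\label{eq: fact2}
\pi_-(\N_+)=\N_+\otimes\A_\mu .
\end{equation}
As all $\mu_i\to-\infty$, the algebras $\pi_-(\N_+)$ exhaust $\N$, and the algebras $\A_\mu$ exhaust $\N_-$. Hence $\N=\N_+\otimes\N_-$.

Next we replace $\pi_\eps$ by $\sigma_p$ in \eqref{eq: fact1}. Let $y\in\N_\eps$ be homogeneous. Then $\sigma_p(y)\in\pi_{-\eps}(\N_\eps)$ is a non-zero multiple of $\pi_\eps(y)$, plus terms of smaller loop degree if $\eps=+$, or of larger loop degree if $\eps=-$. In a fixed weight, the loop degrees of $\pi_{-\eps}(\N_\eps)$ are bounded below if $\eps=+$, and above if $\eps=-$. By triangularity,
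\begin{equation}\label{eq: fact3}
\pi_{-\eps}(\N_\eps)=\A_\mu\otimes\sigma_p(\N_\eps).
\end{equation}
Using \eqref{eq: fact3}, \eqref{eq: fact2} and \eqref{eq: fact3} again, we find
\begin{align*}
\A_\mu\otimes\sigma_p(\N_+)\otimes\sigma_p(\N_-)&\cong\pi_-(\N_+)\otimes\sigma_p(\N_-)\\
&\cong\N_+\otimes\A_\mu\otimes\sigma_p(\N_-)\cong\N_+\otimes\N_-\cong\N .
\end{align*}
All these isomorphisms are compatible with multiplication into $\N$, which proves the lemma.
\end{proof}

Together with \eqref{eq: tri}, the lemma shows that $\U_\mu=\A_\mu\otimes\sigma_p(\U)$.

\subsection{Proof II: stability}\label{ss: stable}

The algebra $\A_\mu$ is graded by weight, so it is stable under the $K_{i,\pm}$. It remains to consider the elements $e$ and $f$, say of sign $\eps$. Take $y\in\A_\mu$ of a single weight and write it in two ways:
\[
y=\pi_\eps(y')=\pi_{-\eps}(y''),\qquad y'\in\N_{-\eps},\quad y''\in\N_\eps .
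\]

\subsubsection{The generators $f$}
We have $f\act_py=\sigma_p(f)y-KyK^{-1}\sigma_p(f)$. By Lemma \ref{lem: shifts}(2), it suffices to show that
\[
x=\pi_\eps(f)\,y-KyK^{-1}\pi_\eps(f)
\]
lies in $\A_\mu$. The algebra $\pi_{-\eps}(\N_\eps)$ contains $y$ and $\pi_\eps(f)$, so it contains $x$. On the other hand, $x=\pi_\eps(f\act y')$ lies in $\pi_\eps(\N_{-\eps})$, by Lemma \ref{lem: unshifted ad}(1). Hence $x\in\A_\mu$.

\subsubsection{The generators $e$}
By \eqref{eq: ef}, we must show that $[e,y]\in\A_\mu K$. In $\U$, both $e$ and $y''$ lie in $\I_\eps$. So $[e,y'']\in\N_\eps\,\m_\eps\,\PP$, by (U2) and \eqref{eq: PN}. Applying $\pi_{-\eps}$, we get
\begin{equation}\label{eq: first}
[e,y]\in\pi_{-\eps}(\N_\eps)\,\m_\eps\,\PP .
\end{equation}
Applying $\pi_\eps$ to Lemma \ref{lem: unshifted ad}(2) for $y'$, we get instead
\begin{equation}\label{eq: second}
[e,y]=aK+b,\qquad a\in\pi_\eps(\N_{-\eps}),\quad b\in\N\,\kk[\phi^{-\eps}]\,\PP .
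\end{equation}
Now $K\in\m_\eps$ and $\m_\eps\cap\kk[\phi^{-\eps}]=0$. Comparing \eqref{eq: first} with \eqref{eq: second} in \eqref{eq: tri}, we conclude that $b=0$ and $a\in\pi_{-\eps}(\N_\eps)$. Hence $a\in\A_\mu$. In view of \eqref{eq: cross}, Theorem \ref{thm: smash} is proved. \qed

\subsection{Comultiplication}

For $\nu\in\Lambda_-$, let $\A_\nu^+=\Omega(\A_\nu)\subset\PP$. Explicitly, $\A^+_\nu$ is the intersection of $\PP_-$ with the image of $\PP_+$ under $x^+_{i,r}\mapsto x^+_{i,r+\nu_i}$. Applying $\Omega$ to the results above, we see that $\PP=\sigma^+_{p'}(\PP)\otimes\A_\nu^+$ for admissible $p'$. We also obtain a right action $\triangleleft$ of $\U$ on $\A^+_\nu$ such that
\begin{equation}\label{eq: cross+}
a'\,\sigma^+_{p'}(u)=\sigma^+_{p'}(u_{(1)})\,(a'\triangleleft u_{(2)})\qquad(a'\in\A_\nu^+).
\end{equation}

\begin{thm}\label{thm: coproduct}
For $\mu,\nu\in\Lambda_-$, there is a unique homomorphism $\Delta_{\mu,\nu}\colon\U_{\mu+\nu}\to\U_\mu\otimes\U_\nu$ such that
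\begin{equation}\label{eq: compat}
\Delta_{\mu,\nu}\circ\sigma_p\circ\sigma^+_{p'}=(\sigma_p\otimes\sigma^+_{p'})\circ\Delta
\end{equation}
for all admissible $p$ (for $\mu$) and $p'$ (for $\nu$). It sends $a\in\A_\mu$ to $a\otimes1$. These maps are coassociative:
\[
(\Delta_{\lambda,\mu}\otimes1)\,\Delta_{\lambda+\mu,\nu}=(1\otimes\Delta_{\mu,\nu})\,\Delta_{\lambda,\mu+\nu}\qquad(\lambda,\mu,\nu\in\Lambda_-).
\]
\end{thm}

\begin{proof}
The images of the maps $\sigma_p\sigma^+_{p'}$ together generate $\U_{\mu+\nu}$. This gives uniqueness.

\emph{Construction.} Fix $p,p'$ and put $\sigma=\sigma_p\sigma^+_{p'}=\sigma^+_{p'}\sigma_p$. By \eqref{eq: tri} and Lemma \ref{lem: factor},
\[
\U_{\mu+\nu}=\A_\mu\otimes\sigma(\U)\otimes\A_\nu^+ .
\]
Applying $\sigma^+_{p'}$ to \eqref{eq: cross} and $\sigma_p$ to \eqref{eq: cross+} shows that both relations hold in $\U_{\mu+\nu}$, with $\sigma$ as the shift homomorphism.

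We claim that $a\in\A_\mu$ commutes with $a'\in\A^+_\nu$. Both are images of elements of $\I_-$ under the degenerate shift with all $p_i=p_i'=1$. So $[a',a]\in\N\m_-\PP$, by (U2) and \eqref{eq: PN}. Both are also images of elements of $\I_+$ under the degenerate shift with $p_i=z^{-\mu_i}$ and $p_i'=z^{-\nu_i}$. So $[a',a]\in\N\m_+\PP$, and hence $[a',a]=0$.

It follows that $\U_{\mu+\nu}$ is presented by the three algebras $\A_\mu$, $\U$, $\A_\nu^+$ and these three families of cross relations. The assignment
\[
a\mapsto a\otimes1,\qquad \sigma(u)\mapsto\sigma_p(u_{(1)})\otimes\sigma^+_{p'}(u_{(2)}),\qquad a'\mapsto1\otimes a'
\]
preserves the relations, by \eqref{eq: cross}, \eqref{eq: cross+} and the coassociativity of $\Delta$. This defines $\Delta_{\mu,\nu}$.

\emph{Independence of $p,p'$.} We check \eqref{eq: compat} for another pair $\tilde p,\tilde p'$ on the generators of $\U$. It is clear for the $K_{i,\pm}$. For $f$, write $\sigma_{\tilde p}(K)=c\,\sigma_p(K)$. By Lemma \ref{lem: shifts}(2), $\sigma_{\tilde p}(f)=c\,\sigma_p(f)+a$ with $a\in\A_\mu$. By \eqref{eq: ef},
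\[
\Delta_{\mu,\nu}(\sigma_{\tilde p}(f))=c\big(\sigma_p(f)\otimes1+\sigma_p(K)\otimes f\big)+a\otimes1=\sigma_{\tilde p}(f)\otimes1+\sigma_{\tilde p}(K)\otimes f,
\]
as required. The case of $e$ follows by applying $\Omega$.

\emph{Coassociativity.} We first show that $u\in\U$ lies in $\U'$ if $\sigma_p(u)$ is polynomial in $p$ for every $\mu\in\Lambda_-$. Write $u=\sum y_kg_{kl}v_l$, with $g_{kl}\in\U^0$ and with linearly independent $y_k\in\N$ and $v_l\in\PP$. Apply the character $\phi_i^+(z)\mapsto1$, $\phi_i^-(z)\mapsto z^{\mu_i}$ to the middle factor of $\sigma_p(u)$. This replaces $\phi^+_{i,r}$ by $p_{i,r}$ and $\phi^-_{i,-r}$ by $p_{i,n_i-r}$ in each $g_{kl}$. For large $n_i$, the generators occurring in $u$ become distinct variables. By assumption, $\sum_kg_{kl}(p)\sigma_p(y_k)$ is polynomial in $p$. The $\sigma_p(y_k)$ remain linearly independent at the generic point of each coordinate hyperplane, by \S\ref{ss: shift}. Hence the $g_{kl}$ have no denominators.

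Now let $u\in\U'$. Then $(\sigma_p\otimes1)\Delta(u)=\Delta_{\mu,0}\sigma_p(u)$ is polynomial in $p$, so $\Delta(u)\in\U'\otimes\U$. Applying $\Omega$, we conclude that
\begin{equation}\label{eq: bialg}
\Delta(\U')\subset\U'\otimes\U'.
\end{equation}
We may therefore specialize \eqref{eq: compat} at $p_i=p_i'=1$, which gives
\begin{equation}\label{eq: same}
\Delta_{\mu,\nu}\circ\pi_+=(\pi_+\otimes\pi_+)\circ\Delta\qquad\text{on }\U' .
\end{equation}
The image of $\pi_+$ contains all the generators $x^\pm_{i,r}$ and $\phi^\pm_{i,r}$. So coassociativity follows from that of $\Delta$.
\end{proof}

\section{Coideal realization: arbitrary Satake diagrams}

Theorems \ref{thm: smash} and \ref{thm: coproduct} descend to the quotients $\Ub_\mu$ if we take $p$ with $p_{i,0}p_{i,n_i}=1$. Indeed, the central elements $K_{i,+}K_{i,-}$ are then fixed by $\sigma_p$, and they are group-like. All results in this section hold for both $\U$ and $\Ub$.

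\subsection{Graded coideal property}

Let $\B\subset\U$ be a left coideal subalgebra, so $\Delta(\B)\subset\U\otimes\B$.

\begin{defi}
For $\mu\in\Lambda_-$, the \emph{$\mu$-shift} of $\B$ is the subalgebra
\[
\B_\mu=\{x\in\U_\mu\mid\Delta_{\mu,0}(x)\in\U_\mu\otimes\B\}.
\]
\end{defi}

\begin{thm}\label{thm: coideal}
Let $\mu,\nu\in\Lambda_-$, and let $p$ be admissible.
\begin{enumerate}
\item We have $\B_\mu=\A_\mu\otimes\sigma_p(\B)=\sigma_p(\B)\otimes\A_\mu$. Thus $\B_\mu\cong\A_\mu\,\#\,\B$ and $\B_0=\B$.
\item We have $\Delta_{\mu,\nu}(\B_{\mu+\nu})\subset\U_\mu\otimes\B_\nu$. Any family of subspaces $\mathbf C_\mu\subset\U_\mu$ with this property and with $\mathbf C_0=\B$ satisfies $\mathbf C_\mu\subset\B_\mu$.
\item If $\U=M\otimes\B$ for a subspace $M$, then $\U_\mu=\sigma_p(M)\otimes\B_\mu$.
\item If $\B$ is finitely presented, then so is $\B_\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
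(1) Write $x=\sum a_k\sigma_p(u_k)$ with linearly independent $a_k\in\A_\mu$. Then
\[
\Delta_{\mu,0}(x)=\sum(a_k\otimes1)\cdot(\sigma_p\otimes1)\Delta(u_k).
\]
By Theorem \ref{thm: smash}, $x\in\B_\mu$ if and only if $\Delta(u_k)\in\U\otimes\B$ for all $k$. Applying the counit, we see that this means $u_k\in\B$. For the second equality, note that the map $u\otimes a\mapsto(u_{(1)}\act_pa)\otimes u_{(2)}$ from \eqref{eq: cross} has the inverse $a\otimes u\mapsto u_{(2)}\otimes(S^{-1}u_{(1)}\act_pa)$. Both maps restrict to $\B$, because $\B$ is a left coideal.

(2) For $x\in\B_{\mu+\nu}$, coassociativity gives
\[
(1\otimes\Delta_{\nu,0})\Delta_{\mu,\nu}(x)=(\Delta_{\mu,\nu}\otimes1)\Delta_{\mu+\nu,0}(x)\in\U_\mu\otimes\U_\nu\otimes\B .
\]
Hence $\Delta_{\mu,\nu}(x)\in\U_\mu\otimes\B_\nu$. For the second assertion, take $\nu=0$.

(3) By (1), applied to $\U$ and to $\B$, we have $\U_\mu=\sigma_p(M)\otimes\sigma_p(\B)\otimes\A_\mu=\sigma_p(M)\otimes\B_\mu$.

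(4) Every finite subset of $\B$ lies in a finite-dimensional left coideal contained in $\B$. Choose such a coideal $M$ that generates $\B$. Take the relations of $\A_\mu$ and of $\B$, together with \eqref{eq: cross} for $u$ in a basis of $M$ and $y$ a PBW generator of $\A_\mu$. Since $M$ is a left coideal, these imply \eqref{eq: cross} for all $u\in M$ and $y\in\A_\mu$, and then for all $u\in\B$. So this finite set of relations presents $\A_\mu\,\#\,\B$.
\end{proof}

\subsection{Generators}

We now give generators of $\B_\mu$ that do not involve $p$. By (U2), only the $K_{i,\eps}$ occur as denominators in $\I_\eps$. So $\pi_\eps$ extends to a homomorphism $\I_\eps\to\U_\mu$, and \eqref{eq: compat} specializes to $\Delta_{\mu,0}\pi_\eps=(\pi_\eps\otimes1)\Delta$ on $\I_\eps$. Define a linear map
\[
\pi\colon\U\to\U_\mu,\qquad \pi(uv)=\pi_-(u)\pi_+(v)\qquad(u\in\I_-,\ v\in\I_+).
\]
It also satisfies $\Delta_{\mu,0}\pi=(\pi\otimes1)\Delta$. It is linear over the $K_{i,+}K_{i,-}$, so it descends to $\Ub$.

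\begin{pro}\label{pro: gens}
If a left coideal $M$ generates $\B$ as an algebra, then $\A_\mu$ and $\pi(M)$ generate $\B_\mu$.
\end{pro}

\begin{proof}
Clearly $\pi(M)\subset\B_\mu$. The map $\pi$ has the convolution inverse $\bar\pi(uv)=\pi_+(Sv)\pi_-(Su)$, and $\Delta_{\mu,0}\bar\pi(x)=\bar\pi(x_{(2)})\otimes Sx_{(1)}$. Hence $\xi(x)=\sigma_p(x_{(1)})\bar\pi(x_{(2)})$ satisfies $\Delta_{\mu,0}\xi(x)=\xi(x)\otimes1$. Theorem \ref{thm: coideal}(1), for the coideal $\kk$, shows that $\xi(x)\in\A_\mu$. For $x\in M$ we get
\[
\sigma_p(x)=\xi(x_{(1)})\,\pi(x_{(2)})\in\A_\mu\,\pi(M).
\]
Now apply Theorem \ref{thm: coideal}(1) to $\B$.
\end{proof}

\subsection{Quantum symmetric pairs}

Let $(X,\tau)$ be a Satake diagram (an admissible pair in the sense of \cite{Ko}) on the affine Dynkin diagram $\hat\indx$. Let $\hat Q^\Theta$ be the sublattice of the affine root lattice fixed by $\Theta=-w_X\tau$. Write $K_j$ for the image of $K_{j,+}$ in $\Ub$. Kolb's subalgebra $\B\subset\Ub$ is generated by $E_j,F_j$ $(j\in X)$, $K_\beta$ $(\beta\in\hat Q^\Theta)$ and
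\begin{equation}\label{eq: Kolb}
B_j=F_j+c_j\,T_{w_X}(E_{\tau(j)})K_j^{-1}+s_jK_j^{-1}\qquad(j\notin X).
\end{equation}
The parameters $c_j,s_j$ satisfy the constraints of \cite[\S5]{Ko}. Our coproduct is opposite to Kolb's, so $\B$ is a left coideal.

Kolb works before imposing $K_\delta=1$, where $\delta$ is the null root. Since $\Theta(\delta)=-\delta$, his Iwasawa decomposition \cite[\S6]{Ko} is compatible with this quotient. It shows that his algebra maps isomorphically onto $\B$, and that $\Ub=M_X\otimes\B$. Here $M_X$ is the product of his subalgebra $V_X^+$ with the span of the $K_\beta$, for $\beta$ in a set of representatives modulo $\hat Q^\Theta+\Z\delta$.

In $\Ub_\mu$, define $E_j$, $K_j$ $(j\in\hat\indx)$ and $F_0$ by the same formulae as in (U1). For $i\in\indx$, put $F_i=x^-_{i,\mu_i}$. These elements are the images of the Chevalley generators under $\pi$. An expression such as $T_{w_X}(E_{\tau(j)})$ denotes the same polynomial in the $E_k$ as before.

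\begin{cor}\label{cor: Kolb}
With this notation, $\B_\mu\subset\Ub_\mu$ is generated by $\A_\mu$, the elements $E_j,F_j$ $(j\in X)$, $K_\beta$ $(\beta\in\hat Q^\Theta)$ and the elements \eqref{eq: Kolb}. The algebras $\B_\mu$ form a graded coideal, they are finitely presented, and
\[
\Ub_\mu=\sigma_p(M_X)\otimes\B_\mu,\qquad \B_\mu=\A_\mu\otimes\sigma_p(\B).
\]
\end{cor}

\begin{proof}
Let $\mathcal M\subset\I_+$ be generated by the $E_j$ $(j\in X)$ and the $K_\beta$ $(\beta\in\hat Q^\Theta)$. By the proof of \cite[Proposition 5.2]{Ko}, $\Delta(B_j)\in K_j^{-1}\otimes B_j+\Ub\otimes\mathcal M$. So $\mathcal M$, the $F_j$ $(j\in X)$ and the $B_j$ span a left coideal that generates $\B$. Proposition \ref{pro: gens} gives the generators. The remaining statements follow from Theorem \ref{thm: coideal}, as $\B$ is finitely presented by \cite[\S7]{Ko}.
\end{proof}

\section{Coideal realization: the loop presentation}

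In this section $\g$ is simply-laced. We fix $C\in\mathbb C^\times$ and write $\delta(z)=\sum_{r\in\Z}z^r$.

\subsection{Series definition}

For any coweight $\mu$, set
\[
A_i(z)=\sum_{r\in\Z}A_{i,r}z^r,\qquad \Theta_i(z)=\frac{\KK_i}{q-q^{-1}}\,z^{-\mu_i}+\sum_{r>-\mu_i}\Theta_{i,r}z^r .
\]

\begin{defi}[\cite{LPgklo,LP}]
The algebra $\Ui_\mu$ is generated by the $A_{i,r}$, the mutually commuting elements $\Theta_{i,r}$, and central elements $\KK_i^{\pm1}$. The relations are $[A_i(z),A_j(w)]=0$ if $a_{ij}=0$,
\begin{equation}\label{eq: i1}
\Theta_i(z)A_j(w)=\frac{(1-q^{-a_{ij}}z/w)(1-q^{a_{ij}}Czw)}{(1-q^{a_{ij}}z/w)(1-q^{-a_{ij}}Czw)}\,A_j(w)\Theta_i(z),
\end{equation}
\begin{multline}\label{eq: i2}
(q^{a_{ij}}z-w)A_i(z)A_j(w)+(q^{a_{ij}}w-z)A_j(w)A_i(z)\\
=\delta_{ij}(w-z)\,\delta(Czw)\big(\Theta_i(z)-\Theta_i(w)\big),
\end{multline}
and, if $a_{ij}=-1$,
\begin{multline}\label{eq: i3}
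\Sym_{w_1,w_2}\big[A_i(w_1),[A_i(w_2),A_j(z)]_{q^{-1}}\big]_q
=-\delta(Cw_1w_2)\Sym_{w_1,w_2}\bigg[\frac{1-Cw_2^2}{1-q^{-2}Cw_2^2}\\\times\frac{(q+q^{-1})zw_1^{-1}[\Theta_i(w_2),A_j(z)]_{q^{-2}}+(1+w_2w_1^{-1})[A_j(z),\Theta_i(w_2)]_{q^{-2}}}{1-q^2w_2w_1^{-1}}\bigg].
\end{multline}
The fractions are expanded in non-negative powers of $z$ in \eqref{eq: i1}, and of $w_2$ in \eqref{eq: i3}.
\end{defi}

This is the algebra $\widetilde{\U}^\imath_\mu$ of \cite{LP}, with the central element $\mathfrak C$ specialized to $C$. The Serre relation is in the form that is expanded term by term in \cite[\S4.1]{LP}.

Consider the substitution
\begin{equation}\label{eq: ishift}
A_i(z)\mapsto p_i(z^{-1})A_i(z),\qquad \Theta_i(z)\mapsto p_i(z^{-1})p_i(Cz)\Theta_i(z).
\end{equation}
It multiplies both sides of each relation by the same product of the polynomials $p_i$. For \eqref{eq: i2} and \eqref{eq: i3}, this holds because $p_i(Cz)\delta(Czw)=p_i(w^{-1})\delta(Czw)$. So, for $\mu\in\Lambda_-$ and admissible $p$, it defines a homomorphism $\sigma^\imath_p\colon\Ui_\lambda\to\Ui_{\lambda+\mu}$.

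Let $\B\subset\U$ be the split quantum symmetric pair subalgebra, generated by the $(K_{j,+}K_{j,-})^{\pm1}$ and
\[
B_i=F_i-q^{-2}E_iK_{i,-}\quad(i\in\indx),\qquad B_0=F_0-q^{-2}CE_0K_{0,-}.
\]
It is a left coideal. Let $\J\subset\U_\mu$ be the span of the elements of positive height in $\U^0_\mu\PP$. This is an ideal of the algebra $\U^0_\mu\PP$. Put
\[
\Phi_i(z)=\phi_i^-(z^{-1})\,\phi_i^+(Cz).
\]
We call a homomorphism $\iota\colon\Ui_\mu\to\U_\mu$ \emph{triangular} if $\iota(\KK_i)=K_{i,+}K_{i,-}$ and
\begin{equation}\label{eq: triangular}
\iota(A_i(z))\equiv x_i^-(z^{-1}),\qquad (q-q^{-1})\,\iota(\Theta_i(z))\equiv\Phi_i(z)\pmod{\J}.
\end{equation}

\begin{thm}\label{thm: loop}
For every coweight $\mu$, there is an injective triangular homomorphism $\iota_\mu\colon\Ui_\mu\to\U_\mu$. If $\mu\in\Lambda_-$, its image is $\B_\mu$.
\end{thm}

We prove this in \S\ref{ss: inj}--\S\ref{ss: proof C}.

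\subsection{Injectivity}\label{ss: inj}

Let $\HH_\mu\subset\U^0_\mu$ be generated by the coefficients of the $\Phi_i(z)$ and the $(K_{i,+}K_{i,-})^{-1}$. By the \emph{lowest term} of a non-zero element of $\U_\mu$ we mean its non-zero component of smallest height.

\begin{lem}\label{lem: inj}
A triangular homomorphism $\iota$ is injective. The lowest terms of the elements of its image are exactly the non-zero elements of $\N\HH_\mu$ that are homogeneous in height. In particular, $\iota(\Ui_\mu)\cap\J=0$.
\end{lem}

\begin{proof}
Let $\mathcal F_d\subset\Ui_\mu$ be spanned by the monomials containing at most $d$ factors $A_{i,r}$. Let $\HH$ be the polynomial ring in the $\Theta_{i,r}$ and $\KK_i^{\pm1}$, and let $\N_d$ be the part of $\N$ of height $-d$. By \eqref{eq: i1}, the $\Theta_{i,r}$ can be moved to the right in any monomial. In the associated graded algebra, the other relations become the defining relations of $\N$, with $A_{i,r}$ in place of $x^-_{i,-r}$. So we have a surjection $\N_d\otimes\HH\to\mathcal F_d/\mathcal F_{d-1}$.

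By \eqref{eq: triangular}, $\iota(\mathcal F_d)$ lies in heights $\ge-d$, and the component of height $-d$ defines a map $\mathcal F_d/\mathcal F_{d-1}\to\N_d\HH_\mu$. The coefficients of the $\Phi_i(z)$ are algebraically independent, since each involves a new variable $\phi^-_{i,r}$. By \eqref{eq: tri}, the composite $\N_d\otimes\HH\to\N_d\HH_\mu$ is bijective. Hence both maps are bijective, and the lemma follows.
\end{proof}

\subsection{Unshifted case}

We use two results on the universal $\imath$quantum group. This is the subalgebra of the affine Drinfeld double generated by the $F_j-q^{-2}E_jK_{j,-}$ and $(K_{j,+}K_{j,-})^{\pm1}$, for $j\in\hat\indx$.

\smallskip\noindent\textbf{(I1)} \cite{LW}. It has braid group symmetries $\bT_w$ and the above loop presentation with $\mu=0$, where $K_{\delta,+}K_{\delta,-}$ plays the role of $C$. The generators are $A_{i,r}=o(i)^r\bT_{\omega_i}^{-r}(B_i)$ and $\KK_i=K_{i,+}K_{i,-}$.

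\smallskip\noindent\textbf{(I2)} \cite{WZ,Zh}. For each $j\in\hat\indx$ there is a series $\Upsilon_j\in1+E_j^2\,\kk[[E_j^2]]$ such that $\bT_j^{-1}(b)\,\Upsilon_j=\Upsilon_j\,T_j^{-1}(b)$ for all its elements $b$. With our choice of the parameter $-q^{-2}$, Lusztig's $T_j$ needs no rescaling.

\smallskip
Map the Drinfeld double onto $\U$ as in (U1), but with $E_0$ and $K_{0,\pm}$ multiplied by $C^{1/2}$. By (I1), this gives a surjection $\iota_0\colon\Ui_0\to\B$. The automorphism $T_{\omega_i}^{-1}$ of the double descends to an automorphism $t_i$ of $\U$. It differs from the one given by (U3) only by a rescaling of $x_i^+(z)$ and $\phi_i^\pm(z)$. Thus $t_i$ preserves $\U^0$, $\PP$ and weights, and $t_i(x^-_{i,r})=o(i)x^-_{i,r-1}$.

\begin{pro}\label{pro: unshifted}
The homomorphism $\iota_0$ is triangular.
\end{pro}

\begin{proof}
Fix $i$, and iterate (I2) along a reduced expression for $\omega_i$. We obtain
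\begin{equation}\label{eq: Ups}
\iota_0(\bT_{\omega_i}^{-1}b)\,\Upsilon=\Upsilon\,t_i(\iota_0b)\qquad(b\in\Ui_0).
\end{equation}
Here $\Upsilon$ is a finite product of even power series, with constant term $1$, in the root vectors of $\I_+\cap T_{\omega_i}^{-1}\I_-$. This algebra is contained in $\PP$, by (U2) and the inclusion $T_{\omega_i}^{-1}\N_-\subset\N_-$. So \eqref{eq: Ups} holds in the completion of $\U$ with respect to height, and $\Upsilon-1$ is a series in $\PP$ with terms of height at least $2$. In particular, conjugation by $\Upsilon^{\pm1}$ preserves the completion of $\J$ and fixes each $x^-_{i,r}$ modulo it.

\emph{Real series.} We have $\iota_0(A_{i,0})=B_i\equiv x^-_{i,0}$ and $A_{i,r+1}=o(i)\bT_{\omega_i}^{-1}(A_{i,r})$. Upward and downward induction with \eqref{eq: Ups} gives $\iota_0(A_{i,r})\equiv x^-_{i,-r}\pmod\J$ for all $r$.

\emph{Imaginary series.} Put $\bar\Theta_m=\Theta_{i,m}$ for $m=1,2$, and $\bar\Theta_m=\Theta_{i,m}-C\Theta_{i,m-2}$ for $m\ge3$. For $s=r+m-1$ with $m\geq1$, relation \eqref{eq: i2} says that
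\begin{equation}\label{eq: theta}
[A_{i,s+1},A_{i,r}]_{q^2}+[A_{i,r+1},A_{i,s}]_{q^2}=-2^{\delta_{m,1}}C^r\,\bar\Theta_m .
\end{equation}
Hence $\bT_{\omega_i}^{-1}(\bar\Theta_m)=C\bar\Theta_m$. Moreover, $X=\iota_0(\bar\Theta_m)$ lies in the sum of the spaces $\N_{-d\alpha_i}\U^0\PP$ with $d\le2$, where the subscript is the weight.

Suppose $X\neq0$, and let $d$ be maximal such that $X$ has a non-zero component. Write this component as $\sum y_kg_k$, with linearly independent $y_k\in\N_{-d\alpha_i}$ and linearly independent $g_k\in\U^0\PP$. Commuting $\Upsilon$ past $y_k$ only produces terms with smaller $d$. So \eqref{eq: Ups} gives
\[
C\sum y_k\otimes g_k\Upsilon=\sum t_i(y_k)\otimes\Upsilon\,t_i(g_k).
\]
As $\Upsilon$ is invertible, the finite-dimensional span of the $y_k$ is stable under $t_i$. But $t_i$ lowers their loop degrees by $d$, so $d=0$. Thus all $\iota_0(\Theta_{i,m})$ lie in $\U^0\PP$.

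Let $\vartheta_i(z)\in\U^0[[z]]$ be the height zero part of $(q-q^{-1})\iota_0(\Theta_i(z))$. The component of height $-1$ of \eqref{eq: i1} shows that $\vartheta_i(z)$ and $x_j^-(w^{-1})$ satisfy \eqref{eq: i1}. By the defining relations of $\U$, so do $\Phi_i(z)$ and $x_j^-(w^{-1})$. Hence the coefficients of $\vartheta_i(z)\Phi_i(z)^{-1}$ commute with $\N$.

By \cite[Lemma 7.5]{LP}, the centralizer of $\N$ in $\U^0$ is the Laurent polynomial ring in the $K_{j,+}K_{j,-}$. (The proof there uses only that the matrices $(a_{jk})$ and $([ma_{jk}]_q)$ are invertible, so it applies in all types.) The elements of this ring are separated by the characters $x_j^\pm(z)\mapsto0$, $\phi_j^\pm(z)\mapsto c_j$ of $\U$, where $c_j\in\kk^\times$. Such a character kills every $\iota_0(A_{i,r})$. By \eqref{eq: theta}, it then kills $\iota_0(\Theta_{i,m})$ for $m\ge1$. So it sends both $\vartheta_i(z)$ and $\Phi_i(z)$ to $c_i^2$. We conclude that $\vartheta_i(z)=\Phi_i(z)$.
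\end{proof}

\subsection{Proof}\label{ss: proof C}

\subsubsection{Anti-dominant shifts}

Let $\mu\in\Lambda_-$, and let $p$ be admissible. The map $\sigma_p$ identifies the spaces $\J$ in $\U$ and in $\U_\mu$. By Theorems \ref{thm: smash} and \ref{thm: coideal}(1), $\B_\mu\cap\sigma_p(\U)=\sigma_p(\B)$. Lemma \ref{lem: inj} and Proposition \ref{pro: unshifted} therefore give
\begin{equation}\label{eq: unique}
\B_\mu\cap\J=0 .
\end{equation}

The space $\B_\mu+\J$ contains the elements $x^-_{i,r}\in\A_\mu$ with $\mu_i<r\le0$. By Proposition \ref{pro: unshifted}, it also contains the coefficients of $p_i(z)x_i^-(z)$. Since $p$ is admissible, it contains all $x^-_{i,r}$. By \eqref{eq: unique}, there is a unique series $\mathsf A_i(z)$ with coefficients in $\B_\mu$ such that $\mathsf A_i(z)\equiv x_i^-(z^{-1})\pmod\J$.

Similarly, the Laurent series
\[
\mathsf\Theta_i(z)=p_i(z^{-1})^{-1}p_i(Cz)^{-1}\,\sigma_p\iota_0(\Theta_i(z))\in\B_\mu(\!(z)\!)
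\]
is congruent to $(q-q^{-1})^{-1}\Phi_i(z)$. By \eqref{eq: unique}, it does not depend on $p$. Its leading term is $(q-q^{-1})^{-1}K_{i,+}K_{i,-}z^{-\mu_i}$. Using \eqref{eq: unique} once more, we find that, for every admissible $p$,
\[
\sigma_p\iota_0(A_i(z))=p_i(z^{-1})\,\mathsf A_i(z),\qquad \sigma_p\iota_0(\Theta_i(z))=p_i(z^{-1})p_i(Cz)\,\mathsf\Theta_i(z).
\]
So the right-hand sides satisfy the defining relations. Each coefficient of such a relation is a polynomial identity in $p$, and so it remains true when all $p_i=1$. Hence $A_i(z)\mapsto\mathsf A_i(z)$, $\Theta_i(z)\mapsto\mathsf\Theta_i(z)$ defines a triangular homomorphism $\iota_\mu\colon\Ui_\mu\to\B_\mu$. It is injective by Lemma \ref{lem: inj}.

It remains to prove surjectivity. Write $0\ne x\in\B_\mu$ as $\sum a_k\sigma_p(b_k)$, with $b_k\in\B$ and with linearly independent $a_k\in\A_\mu$ that are homogeneous in height. By Theorem \ref{thm: smash}, the lowest term of $x$ is a sum of some of the products $a_k\sigma_p(\text{lowest term of }b_k)$. By Lemma \ref{lem: inj} for $\iota_0$, it lies in $\N\HH_\mu$, and so it has height at most $0$. By Lemma \ref{lem: inj} for $\iota_\mu$, it is also the lowest term of an element of $\iota_\mu(\Ui_\mu)$. Subtracting this element raises the lowest height of $x$. After finitely many steps we reach zero, so $\iota_\mu(\Ui_\mu)=\B_\mu$.

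\subsubsection{Arbitrary shifts}

Given any coweight $\lambda$, choose $\mu\in\Lambda_-$ with $\lambda+\mu\in\Lambda_-$, and an admissible $p$. By \eqref{eq: ishift} and \eqref{eq: triangular}, the homomorphism $\iota_{\lambda+\mu}\sigma_p^\imath$ sends the generators of $\Ui_\lambda$ into $\sigma_p(\N)+\U^0_{\lambda+\mu}\PP$. This space lies in the image of the injective map $\sigma_p\colon\U_\lambda\to\U_{\lambda+\mu}$. So
\[
\iota_\lambda=\sigma_p^{-1}\circ\iota_{\lambda+\mu}\circ\sigma^\imath_p
\]
is well defined. It is triangular, and hence injective. This completes the proof of Theorem \ref{thm: loop}. \qed

\begin{rem}
For $\mu\in\Lambda_-$, \eqref{eq: unique} gives
\[
\iota_\mu(A_{i,r})=x^-_{i,-r}\quad(0\le r<-\mu_i),\qquad \iota_\mu(A_{i,-\mu_i})=x^-_{i,\mu_i}-q^{-2}x^+_{i,0}K_{i,-}.
\]
These are the corresponding formulae of \cite{LP}, up to reindexing and the normalization of the central elements. The remaining generator in \cite{LP}, the one that needs a correction term, corresponds to the unique element of $\B_\mu$ congruent to $x^-_{i,1}$ modulo $\J$.
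\end{rem}

\subsection{Boundary $q$-characters}

Identify $\Ui_\mu$ with $\B_\mu$ for $\mu\in\Lambda_-$. By Theorem \ref{thm: coideal}, the maps $\Delta_{\mu,\nu}$ restrict to coassociative coactions $\Ui_{\mu+\nu}\to\U_\mu\otimes\Ui_\nu$.

\begin{cor}\label{cor: qchar}
For $\mu,\nu\in\Lambda_-$,
\[
\Delta_{\mu,\nu}(\Theta_i(z))\equiv\phi_i^-(z^{-1})\phi_i^+(Cz)\otimes\Theta_i(z)
\]
modulo terms whose first tensor factor has positive height.
\end{cor}

\begin{proof}
Modulo such terms, $\Delta(\phi_i^\pm(z))\equiv\phi_i^\pm(z)\otimes\phi_i^\pm(z)$ by \cite[Proposition 7.1]{Da1}. Next, $\PP$ is the set of elements of $\U'$ fixed by all $\sigma_p$ with constant $p_i$. So \eqref{eq: compat} and \eqref{eq: bialg} give $\Delta(\PP)\subset\PP\otimes\U'$, and the counit axiom yields $\Delta(x^+_{i,r})\equiv1\otimes x^+_{i,r}$. By \eqref{eq: same}, both congruences hold for $\Delta_{\mu,\nu}$.

Together with \eqref{eq: triangular}, they show that the first factors of $\Delta_{\mu,\nu}(\Theta_i(z))$ have non-negative height. They also show that the part with first factor of height zero is congruent to $\Phi_i(z)\otimes\Theta_i(z)$ modulo $\U_\mu\otimes\J$. Both expressions have coefficients in $\U_\mu\otimes\B_\nu$, so they are equal by \eqref{eq: unique}.
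\end{proof}

Let $V$ be a $\U_\mu$-module that is graded by height, with finite-dimensional pieces and heights bounded above. Let $W$ be a finite-dimensional $\Ui_\nu$-module. By the corollary, $\Theta_i(z)$ preserves the height filtration of $V\otimes W$, and it acts on the associated graded space by $\Phi_i(z)\otimes\Theta_i(z)$. So the boundary $q$-character of $V\otimes W$ is the product of the boundary $q$-character of $W$ with the $q$-character of $V$, in which each $\ell$-weight $(\psi_i^\pm(z))_i$ is replaced by $(\psi_i^-(z^{-1})\psi_i^+(Cz))_i$.

\end{document}
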